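\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Cstar}{C^{*}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Flag}{\mathcal{F}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\sa}{\mathrm{sa}}

\title[Homotopies of Constant Spectral Data]{Homotopies of Constant Spectral Data in $\Cstar$-Algebras of Stable Rank One}
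\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital, simple, and infinite-dimensional $\Cstar$-algebra which has stable rank one or is purely infinite. We compute all homotopy groups of the closed unitary orbit of an arbitrary self-adjoint element of $A$. They vanish when the spectrum is connected. For such elements, classification by spectral data is therefore a weak homotopy equivalence, and both its existence and uniqueness parts hold in finite-dimensional families. No comparison, divisibility, or nuclearity is assumed. We also show that in every unital $\Cstar$-algebra of stable rank one, simple or not, approximately unitarily equivalent self-adjoint elements are strongly asymptotically unitarily equivalent.
\end{abstract}
\maketitle

\section{Introduction}

The homotopy theory of the unitary orbit of a projection is well understood in many $\Cstar$-algebras. Brown showed that these orbits are path-connected in stable rank one \cite{Brown}. Zhang identified their homotopy groups with $K$-groups for non-elementary simple algebras of real rank zero and stable rank one \cite{Zhang91} and for purely infinite simple algebras \cite{Zhang01}. Jiang's work gives the same answer for simple $\Z$-stable algebras \cite{Jiang}.

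Toms, and then Ouseph and Toms, have carried part of this theory over to the set of positive elements in a fixed Cuntz class. Their most recent result is that this set is path-connected in every unital, simple, separable, and pure $\Cstar$-algebra \cite{OT}; the same paper describes the earlier results, which include higher homotopy groups under $\Z$-stability. One ingredient of their proof is an existence theorem of Toms and Wan for positive elements with prescribed quasitracial spectral measures.

A Cuntz class records only the support of an element. The invariant that corresponds fully to the class of a projection consists of the Cuntz classes of all the elements $(a-t)_+$. In stable rank one, Ciuperca and Elliott proved that these spectral data determine $a$ up to approximate unitary equivalence \cite{CE}. The set on which they are constant is thus the closed unitary orbit
\[\Orb(a)=\overline{\{uau^*:u\in\U(A)\}}.\]
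We compute its homotopy groups. Call a $\Cstar$-algebra \emph{admissible} if it is unital, simple, and infinite-dimensional, and either has stable rank one or is purely infinite. Every unital, simple, separable, and pure algebra is admissible by \cite[Theorem~1.4]{Lin25}. So are the algebras of \cite{Villadsen,Toms}, which fail strict comparison. For a compact space $S$ and an abelian group $\Gamma$, let $M_0(S,\Gamma)$ be the group of finitely additive $\Gamma$-valued functions $\mu$ on the clopen subsets of $S$ with $\mu(S)=0$.

\begin{customthm}{I}\label{thm:I}
Let $A$ be admissible and let $a\in A_\sa$. Then $\Orb(a)$ is path-connected, and
\[\pi_k(\Orb(a))\cong M_0(\sigma(a),K_k(A))\qquad\text{for every }k\ge1.\]
In particular, $\Orb(a)$ is weakly contractible if $\sigma(a)$ is connected.
\end{customthm}

For a nontrivial projection the formula gives $K_k(A)$, as in the results of Zhang and Jiang. The vanishing for connected spectrum makes classification work in families. Give the set of closed unitary orbits the metric induced by $d_U(a,b)=\inf_{u\in\U(A)}\|uau^*-b\|$.

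\begin{customthm}{II}\label{thm:II}
Let $A$ be admissible, let $X$ be a finite-dimensional compact metrizable space, and let $x\mapsto\Orb_x$ be a continuous family of closed unitary orbits of self-adjoint elements with connected spectra.
\begin{enumerate}[label=(\roman*)]
\item If $Y\subseteq X$ is closed, possibly empty, then every continuous map $b:Y\to A$ with $b(y)\in\Orb_y$ for all $y$ extends to a continuous map on $X$ with $b(x)\in\Orb_x$ for all $x$.
\item Any two continuous maps $a,b:X\to A$ with $a(x),b(x)\in\Orb_x$ for all $x$ are approximately unitarily equivalent in $C(X,A)$.
\end{enumerate}
\end{customthm}

By (i), any union of closed orbits with connected spectra is weakly homotopy equivalent to its image in the orbit space. For pure algebras this yields a parametrized form of the Toms--Wan theorem (Corollary~\ref{cor:measures}).

Simplicity cannot be dropped from Theorem~\ref{thm:I}. The element $t\mapsto\mathrm{diag}(t,t+1)$ of $C([0,1],M_2)$ has connected spectrum, yet its orbit is homotopy equivalent to $S^2$. Path-connectedness does survive, in a form that extends Brown's theorem to all self-adjoint elements and makes the uniqueness theorem of Ciuperca and Elliott asymptotic.

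\begin{customthm}{III}\label{thm:III}
Let $A$ be a unital $\Cstar$-algebra of stable rank one, let $a\in A_\sa$, and let $b\in\Orb(a)$. Then there is a norm-continuous path of unitaries $(u_t)_{t\ge0}$ with $u_0=1$ and $\lim_{t\to\infty}u_tau_t^*=b$. In particular, $\Orb(a)$ is path-connected.
\end{customthm}

The main theorem of \cite{OT} follows quickly (Corollary~\ref{cor:cuntz}). We do not compute the higher homotopy groups in the nonsimple case, and we do not decide whether the weakly contractible orbits in Theorem~\ref{thm:I} are contractible.

The proofs turn on a homotopy lemma for families of unitaries that almost commute with $a$. Lemmas of this kind originate with Bratteli, Elliott, Evans, and Kishimoto \cite{BEEK}, and Lin used them to pass from approximate to asymptotic equivalence under tracial rank hypotheses \cite{Lin11}. For Kirchberg algebras, Dadarlat computed homotopy groups of spaces of embeddings using $KK$-theory \cite{Dadarlat}. We use instead a general position lemma for Hilbert modules, modeled on Rieffel's stable range arguments \cite{Rieffel83,Rieffel87}. With it, an arbitrarily small hereditary subalgebra provides enough room to cut a whole family of unitaries at a point of $\sigma(a)$. The homotopy is then obtained by moving the cut across the spectrum. Cutting banded unitaries in this way is familiar from the index theory of quantum walks \cite{GNVW}.

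Section~\ref{sec:prelim} fixes notation and collects elementary lemmas. Section~\ref{sec:homotopy} establishes general position and the homotopy lemma. Section~\ref{sec:proofs} proves the three theorems and their corollaries.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a unital $\Cstar$-algebra and all maps are norm-continuous. Unless stated otherwise, $X$ is a finite polyhedron. Maps on $X$ are multiplied pointwise and carry the supremum norm.

We write $\Her(e)=\overline{eAe}$ for $e\in A_+$. If $B\subseteq A$ is a hereditary subalgebra, then so is $B\cap e^\perp=\{b\in B:be=eb=0\}$. We put $\U(B)=\U(A)\cap(1+B)$. A unitary-valued map is \emph{null-homotopic} if it is homotopic to the constant map $1$. For $a\in A_\sa$ and $\delta>0$, set
\[\U_\delta(a)=\{u\in\U(A):\|[u,a]\|<\delta\}.\]
Once $a$ is fixed, $A_I$ denotes the hereditary subalgebra generated by $\{f(a):f\in C_0(I)\}$, for an open interval $I\subseteq\R$. It is nonzero exactly when $I$ meets $\sigma(a)$. A \emph{gap} of $\sigma(a)$ is a bounded component of $\R\setminus\sigma(a)$.

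A closed right ideal $M\subseteq A$ is a Hilbert $A$-module, and we identify $\K(M)$ with the hereditary subalgebra $\overline{MM^*}$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Stable rank does not increase on passing to ideals or quotients, and increases by at most one on tensoring with $C([0,1])$. Stable rank one passes to matrix algebras \cite{Rieffel83} and to hereditary subalgebras \cite{BP}.
\item\label{F2} If $B$ has stable rank one, then $\pi_0(\U(B))\to K_1(B)$ is an isomorphism \cite[Theorem~2.10]{Rieffel87}.
\item\label{F3} Let $A$ be admissible and $0\ne r\in A_+$. By Glimm's lemma, for each $N$ there is $0\neq h\in A_+$ such that $\overline{rA}$ contains a closed submodule isomorphic to $(\overline{hA})^N$. If $A$ is purely infinite, then there is an isometry $s\in A$ with $ss^*\in\Her(r)$.
\end{enumerate}

Matrix algebras over an admissible algebra are admissible, as are its nonzero corners. Our first two lemmas hold in any unital $\Cstar$-algebra.

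\begin{lemma}\label{lem:window}
Let $a\in A_\sa$, let $I_1,\dots,I_m$ be open intervals of length at most $\ell$ with disjoint closures, and let $w_i\in\U(A_{I_i})$. Then $\|[w_1\cdots w_m,a]\|\le\ell$.
\end{lemma}

\begin{proof}
There is a continuous function $\varphi$ which is constant on each $I_i$ and satisfies $|\varphi(t)-t|\le\ell/2$ for all $t$. Each $w_i$ commutes with $\varphi(a)$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $B\subseteq A$ be hereditary, let $c\in B_+$ be a contraction, and let $w:X\to\U(B)$ satisfy $\|wc-c\|\le\kappa\le1/10$. Then there is a null-homotopic map $w':X\to\U(B)$ such that $w'e=we$ whenever $e\in A$ and $ce=e$. Moreover, $\|w'-1\|\le\omega(\kappa)$, where $\omega$ is a universal function with $\omega(\kappa)\to0$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Put
\[T=wc^2+(1-wc^2w^*)(1-c^2)\qquad\text{and}\qquad S=c^2+(1-c^2)^2.\]
Both take values in $1+B$, and we have $3/4\le S\le1$ and $\|T-S\|\le3\kappa$. The segments from $T$ to $S$ and from $S$ to $1$ therefore consist of invertibles, so $w'=T|T|^{-1}$ is null-homotopic in $\U(B)$. The norm estimate follows from uniform continuity of the polar part on sets where $\|T\|$ and $\|T^{-1}\|$ are bounded. If $ce=e$, then $Te=we$ and $T^*we=e$. Hence $|T|e=e$ and $w'e=we$.
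\end{proof}

In an admissible algebra, any two nonzero hereditary subalgebras can be shrunk until they are orthogonal.

\begin{lemma}\label{lem:orthogonal}
If $A$ is admissible and $e,f\in A_+$ are nonzero, then there are nonzero $e'\in\Her(e)_+$ and $f'\in\Her(f)_+$ with $f'e'=0$.
\end{lemma}

\begin{proof}
We may assume that $z=fe\ne0$. Choose $0<\eta<\|z\|^2$ and nonzero orthogonal positive elements $g_1,g_2\in\Her((z^*z-\eta)_+)$. There is $k\in\Cstar(z^*z)$ such that $kz^*z$ acts as a unit on $g_1$ and $g_2$. Put $s=g_1kz^*f$ and $t=eg_2$. Then $se=g_1$, $kz^*ft=g_2$, and $st=g_1g_2=0$. Take $e'=tt^*$ and $f'=s^*s$.
\end{proof}

The last lemma of this section will stand in for simplicity in the proof of Theorem~\ref{thm:III}.

\begin{lemma}\label{lem:localize}
Let $A$ have stable rank one, let $a\in A_\sa$, let $I$ be an open interval, and let $\theta>0$. Then every $s\in\U(A_I)$ is homotopic in $\U(A_I)$ to an element of $\U_\theta(a)$.
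\end{lemma}

\begin{proof}
We may assume that $I$ is bounded. Write $I$ as a union of open intervals $I_1,\dots,I_m$ of length less than $\theta/2$, where $I_i$ and $I_j$ have disjoint closures for $|i-j|\ge2$. Let $J_i$ be the ideal of $A_I$ generated by $A_{I_i}$. Then $A_I=\sum_iJ_i$, and the full hereditary inclusion $A_{I_i}\subseteq J_i$ induces an isomorphism on $K_1$.

In stable rank one, unitaries lift along quotient maps, so quotient maps are surjective on $K_1$ by \ref{F1} and \ref{F2}. For ideals $J,J'$ of $A_I$, apply this to $J\to(J+J')/J'$. Half-exactness then shows that $K_1(J+J')$ is generated by the images of $K_1(J)$ and $K_1(J')$. By induction, $K_1(A_I)$ is generated by the images of the groups $K_1(A_{I_i})$. It follows from \ref{F2} that $s$ is homotopic in $\U(A_I)$ to a product $(s_1s_3\cdots)(s_2s_4\cdots)$ with $s_i\in\U(A_{I_i})$. Apply Lemma~\ref{lem:window} to each bracket.
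\end{proof}

\section{General Position, Hereditary Subalgebras, and the Homotopy Lemma}\label{sec:homotopy}

We begin with general position. The number $N$ below depends only on the parameter space, however small $E$ is compared to $F$.

\begin{lemma}\label{lem:position}
Let $A$ be simple with stable rank one, let $E=\overline{hA}$ with $0\ne h\in A_+$, and let $F$ be a Hilbert $A$-module. Suppose that $X\subseteq[0,1]^n$ and $N\ge n+1$. Put $M=F\oplus E^N$, let $\iota:F\to M$ be the inclusion, and let $T:X\to\iota+\K(F,M)$ be a map. Then for every $\varepsilon>0$ there is a null-homotopic map $v$ from $X$ to the group of unitaries in $1+\K(M)$ with
\[\bigl\|T-v\iota|T|\bigr\|<\varepsilon.\]
If $T^*T=1$, then we can arrange that $T=v\iota$.
\end{lemma}

\begin{proof}
Work in the affine space $\mathcal A=\iota+C(X,\K(F,M))$, and call $S\in\mathcal A$ left invertible if $S^*S$ is invertible. Let $\mathcal V$ be the path component of $\iota$ in the set of left invertible elements of $\mathcal A$. Let $\mathcal G$ be the identity component of the group of invertibles in $1+C(X,\K(M))$.

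We first describe $\mathcal V$. If $S'$ is close to a left invertible $S$, then $\gamma=1+(S'-S)(S^*S)^{-1}S^*$ lies in $\mathcal G$ and $\gamma S=S'$. Hence $\mathcal V=\mathcal G\iota$. If $V,V'\in\mathcal A$ are close isometries, then
\[\gamma=V'V^*+(1-V'V'^*)(1-VV^*)\]
is an element of $1+C(X,\K(M))$ close to $1$, with $\gamma V=V'$ and $\gamma^*V'=V$. Its polar part therefore also carries $V$ to $V'$. Applying this along the polar parts of a path in $\mathcal V$, we find that every $S\in\mathcal V$ has the form $v\iota|S|$ with $v$ as in the statement. A left invertible element of $\overline{\mathcal V}$ belongs to $\mathcal V$, so both assertions follow once we show that $\overline{\mathcal V}=\mathcal A$.

Let $y=(y_0,y_1,\dots,y_N):X\to\K(E,F\oplus E^N)$ and $y':X\to\K(F,E)$. We claim that $\iota+yy'\in\overline{\mathcal V}$. Since $\K(E)=\Her(h)$ has stable rank one, \ref{F1} shows that $R=C([0,1]\times X,\K(E))$ has stable rank at most $n+2\le N+1$. Write $t$ for the coordinate in $[0,1]$. The tuple
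\[(1+ty'y_0,\ ty_1,\ \dots,\ ty_N)\]
over the unitization of $R$ can then be approximated by tuples $(z_0,\dots,z_N)$ such that $\sum_il_iz_i=1$ for some $l_i$ in the unitization. After multiplying by a scalar matrix close to the identity, we may assume that $z_1,\dots,z_N\in R$ and that $z_0=1+ty'y_0+\rho$ with $\rho\in R$ small. Define
\[S_t=\iota+(ty_0,z_1,\dots,z_N)\,(1+\rho)^{-1}y'\in\mathcal A,\qquad 0\le t\le1.\]
This path is uniformly close to $\iota+tyy'$. Fix a point of $[0,1]\times X$ and $\xi\in F$. Write $S_t\xi=(\xi_0,\dots,\xi_N)$ and $\zeta=(1+\rho)^{-1}y'\xi$. Then $\xi_0=\xi+ty_0\zeta$, so $y'\xi_0=z_0\zeta$, and $\xi_i=z_i\zeta$ for $i\ge1$. Consequently,
\[\xi=\xi_0-ty_0\Bigl(l_0y'\xi_0+\sum_{i\ge1}l_i\xi_i\Bigr),\]
which exhibits an adjointable left inverse of $S_t$. As $S_0$ is close to $\iota$, we get $S_1\in\mathcal V$, proving the claim.

For $\gamma\in\mathcal G$, the claim gives
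\[\gamma\iota+yy'=\gamma\bigl(\iota+(\gamma^{-1}y)y'\bigr)\in\gamma\overline{\mathcal V}=\overline{\mathcal V}.\]
Thus $\overline{\mathcal V}$ is invariant under adding any product $yy'$. Since $A$ is simple, $E$ is full, and finite sums of such products are dense in $C(X,\K(F,M))$. Hence $\overline{\mathcal V}=\mathcal A$.
\end{proof}

We deduce an approximate polar decomposition for families. The purely infinite case uses R\o rdam's factorization into nilpotents \cite{Rordam}.

\begin{lemma}\label{lem:polar}
Let $B\subseteq A$ be hereditary, let $z:X\to B$, and let $\varepsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item If $A$ is admissible and $rz=zr=0$ for some nonzero $r\in B_+$, then there is a null-homotopic map $v:X\to\U(B)$ with $\|z-v|z|\|<\varepsilon$.
\item If $A$ has stable rank one and $X$ is a point, then there is $v\in\U(B)$ with $\|z-v|z|\|<\varepsilon$.
\end{enumerate}
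\end{lemma}

\begin{proof}
Suppose first that $A$ has stable rank one, and put $\eta=\varepsilon/5$. Choose continuous functions $f,g:[0,\infty)\to[0,1]$ such that $g(0)=0$, $g=1$ on $[\eta,\infty)$, $f=0$ on $[0,\eta]$, and $f=1$ on $[2\eta,\infty)$. Set
\[T=z+(1-g(|z^*|))(1-g(|z|)).\]
Then $Tf(|z|)=zf(|z|)=f(|z^*|)z$, and so $T^*Tf(|z|)=f(|z|)|z|^2$. It follows that $|T|f(|z|)=|z|f(|z|)$. Since $\|z(1-f(|z|))\|\le2\eta$, it suffices to find $v$ with $\|(T-v|T|)f(|z|)\|<\eta$.

For (ii), approximate $T$ by an invertible element of $1+B$ and take its polar part. For (i), let $F$ be the closed right ideal generated by $B\cap r^\perp$. Then $T$ takes values in $1+\K(F)$, and $f(|z|)$ takes values in $F$. By \ref{F3}, choose a submodule $G\subseteq\overline{rA}$ isomorphic to some $E^N$, with $N$ as in Lemma~\ref{lem:position}. The right ideals $F$ and $G$ are orthogonal and $\K(F\oplus G)\subseteq B$. That lemma, applied to $\iota T$, gives $v$.

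Now let $A$ be purely infinite, and choose an isometry $s$ with $ss^*\in\Her(r)$. Write $z=z_1|z|^{1/2}$ with $z_1:X\to B\cap r^\perp$. The maps $\alpha=z_1s^*$ and $\beta=s|z|^{1/2}$ take values in $B$ and satisfy $\alpha^2=\beta^2=0$ and $\alpha\beta=z$. Thus $\gamma_\lambda=(1+\lambda\alpha)(1+\lambda\beta)$, for $\lambda\ge0$, is a path of invertibles in $1+C(X,B)$ starting at $1$, and $\lambda^{-2}\gamma_\lambda\to z$ as $\lambda\to\infty$. Let $v$ be the polar part of $\gamma_\lambda$ for large $\lambda$.
\end{proof}

The next proposition allows us to move both unitaries and homotopies into any nonzero hereditary subalgebra.

\begin{proposition}\label{prop:hereditary}
Let $A$ be admissible and let $0\ne D\subseteq B$ be hereditary subalgebras. Then the homomorphism $[X,\U(D)]\to[X,\U(B)]$ is bijective for every $X$. In particular, $\U(D)\to\U(B)$ is a weak homotopy equivalence, and $\pi_{k-1}(\U(D))\to K_k(A)$ is an isomorphism for every $k\ge1$.
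\end{proposition}

\begin{proof}
We first claim that every $u:X\to\U(B)$ is homotopic in $\U(B)$ to a map into $\U(B\cap e^\perp)$, for some nonzero $e\in D_+$.

Choose values $u_1,\dots,u_m$ of $u$ and a partition of unity $(\varphi_i)$ on $X$ with $\|u-\sum_i\varphi_iu_i\|<10^{-3}$, and put $u_0=1$. Start with any nonzero $c,r\in D_+$. For $i=0,\dots,m$ in turn, apply Lemma~\ref{lem:orthogonal} to $u_icu_i^*$ and $r$, and shrink $c$ and $r$ accordingly. This produces nonzero $c,r\in D_+$ with $ru_ic=0$ for $0\le i\le m$. By functional calculus, we may assume that $c$ is a contraction and that $ce=e$ for some nonzero $e\in D_+$.

The map $z=\sum_{i\ge1}\varphi_iu_ic$ takes values in $B\cap r^\perp$. It satisfies $\|z-uc\|<10^{-3}$, and hence $\||z|-c\|\le\|z^*z-c^2\|^{1/2}<1/20$. Lemma~\ref{lem:polar} gives a null-homotopic $v:X\to\U(B)$ with $\|vc-uc\|<1/10$. Apply Lemma~\ref{lem:exact} to $w=v^*u$. The map $w'^*v^*u$ is homotopic to $u$ and fixes $e$, which proves the claim.

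Suppose that $A$ is purely infinite and $u:X\to\U(B\cap e^\perp)$. Choose an isometry $s$ with $ss^*\in\Her(e)$, and put $s_t=\cos t+s\sin t$ for $0\le t\le\pi/2$. The maps $b\mapsto s_tbs_t^*$ are $*$-homomorphisms from $B\cap e^\perp$ to $B$. So $u$ is homotopic to $\Theta(u)=1+s(u-1)s^*$, which takes values in $\U(D)$. This proves surjectivity. Now let $u:X\to\U(D)$ be null-homotopic in $\U(B)$. The same argument with $B=D$ lets us assume that $u$ is homotopic to $\Theta(u)$ in $\U(D)$. Since $\Theta$ carries a null-homotopy in $\U(B)$ to one in $\U(D)$, injectivity follows.

Suppose instead that $A$ has stable rank one and $u:X\to\U(B\cap e^\perp)$. Let $F$ be the closed right ideal generated by $B\cap e^\perp$. Choose $G\subseteq\overline{eA}$ isomorphic to some $E^N$, with $N$ large enough for Lemma~\ref{lem:position} to apply to $X\times S^1$. That lemma gives a null-homotopic $v:X\to\U(\K(F\oplus G))\subseteq\U(B)$ with $v\iota=u\iota$. Then $v^*u$ is the identity on $F$, and so takes values in $\U(\K(G))\subseteq\U(D)$. This proves surjectivity.

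For injectivity, let $u:X\to\U(D)$ be null-homotopic in $\U(B)$. The previous paragraph with $B=D$ lets us assume that $u$ takes values in $\U(\K(G))$, with $G$ as there. Now put $F=\overline{BA}$, which contains $G$, and form the external direct sum $M=F\oplus G$. Rotation in $\K(G\oplus G)\subseteq\K(M)$ deforms $1_F\oplus u$ to $u\oplus1_G$, and the latter is null-homotopic. Let $(H_t)$ be the resulting homotopy from $1_F\oplus u$ to $1$ through unitaries in $1+\K(M)$.

Since $H_0\iota=H_1\iota=\iota$, the isometries $H_t\iota$ define a map on $X\times S^1$. Lemma~\ref{lem:position} gives $H_t\iota=v_t\iota$ with $v_0=v_1$. Hence $v_t^*H_t=1_F\oplus w_t$ for a homotopy $(w_t)$ in $\U(\K(G))$. We have $w_0=w_1u$, so $(w_1^*w_t)$ is a null-homotopy of $u$ in $\U(D)$.

Taking $X$ to be a point or a sphere gives the weak homotopy equivalence. The last assertion follows by applying the result also to the corner inclusions $A\subseteq M_n(A)$.
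\end{proof}

We come to the homotopy lemma. Part (i) is used for Theorems~\ref{thm:I} and~\ref{thm:II}, and part (ii) for Theorem~\ref{thm:III}.

\begin{proposition}\label{prop:homotopy}
For every $\varepsilon>0$ there is $\delta>0$ such that the following hold for every unital $A$ and every $a\in A_\sa$ with $\|a\|\le1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $A$ is admissible and all gaps of $\sigma(a)$ are shorter than $\delta$. If $u:X\to\U_\delta(a)$ is null-homotopic in $\U(A)$, then it is null-homotopic in $\U_\varepsilon(a)$.
\item Suppose that $A$ has stable rank one. If $u\in\U_\delta(a)$ and $\theta>0$, then there is $y\in\U_\theta(a)$ such that $uy$ is joined to $1$ by a path in $\U_\varepsilon(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume $\varepsilon<1$ and prove both parts with $8\varepsilon$ in place of $\varepsilon$. For $j\in\mathbb Z$, put $t_j=\min\sigma(a)+j\varepsilon$. Let $c_j=g_j(a)$, where $g_j$ is $1$ on $(-\infty,t_{j-1}]$, is $0$ on $[t_j,\infty)$, and is linear in between. Then $c_0=0$ and $c_{j+1}c_j=c_j$. Set
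\[B_j=A_{(-\infty,\,t_{j+2})}\qquad\text{and}\qquad W_j=A_{(t_{j-2},\,t_{j+3})}.\]
Let $m\ge1$ be least with $t_{m+2}>\max\sigma(a)$, so that $B_m=A$.

Choose $0<\eta<1/20$ with $5\eta+2\omega(2\eta)<\varepsilon$, where $\omega$ is as in Lemma~\ref{lem:exact}. Then choose $0<\delta\le\varepsilon$ so that $u\in\U_\delta(a)$ implies
\[\|[u,c_j]\|<\eta^2/32\qquad\text{and}\qquad\|[u,(a-t_j)_+]\|<\eta\qquad\text{for all }j\ge0.\]
The functions involved form a bounded equicontinuous family on $[-1,1]$, so polynomial approximation shows that $\delta$ can be chosen depending only on $\varepsilon$.

\medskip\noindent\emph{Cutting $u$.}
For $0<j<m$, put $z_j=c_{j+1}uc_j$. It takes values in $B_j$ and is orthogonal to $A_{(t_{j+1},t_{j+2})}\subseteq B_j$. In case (i) this subalgebra is nonzero, by the assumption on gaps. We have $\|z_j-uc_j\|<\eta^2/32$, and hence $\||z_j|-c_j\|\le\eta/4$. Lemma~\ref{lem:polar} gives $v_j:X\to\U(B_j)$ with
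\begin{equation}\label{eq:cut}
\|(v_j-u)c_j\|<\eta.
\end{equation}
Put $v_0=1$ and $v_m=u$, so that \eqref{eq:cut} holds for $0\le j\le m$. In case (i), every $v_j$ is null-homotopic in $\U(A)$. We will pass from $u$ to $1$ through the unitaries $v_j^*u$.

\medskip\noindent\emph{A commutator estimate.}
We claim that
\begin{equation}\label{eq:estimate}
\|[sv_j^*u,a]\|\le6\varepsilon+5\eta\qquad\text{for }0\le j<m\text{ and }s\in\U(W_j).
\end{equation}
Put $w=sv_j^*u$, $a_-=(t_{j-3}-a)_+$, and $a_+=(a-t_{j+3})_+$. Since $c_ja_-=a_-=sa_-$ and $\|a_-\|\le2$, \eqref{eq:cut} gives $\|wa_--a_-\|\le2\eta$. Hence $\|[w,a_-]\|\le4\eta$. The unitary $sv_j^*$ lies in $\U(B_{j+1})$ and so commutes with $a_+$. Hence $\|[w,a_+]\|\le\eta$. Finally, the spectrum of $a+a_--a_+$ lies in an interval of length $6\varepsilon$. These three bounds give \eqref{eq:estimate}.

\medskip\noindent\emph{Comparing consecutive cuts.}
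Let $0\le j<m$. By \eqref{eq:cut}, the map $w_j=v_{j+1}^*v_j$ into $\U(B_{j+1})$ satisfies $\|w_jc_j-c_j\|\le2\eta$. Let $w_j'$ be given by Lemma~\ref{lem:exact}, and put $s_j=w_j'^*w_j$. Then $s_jc_{j-1}=c_{j-1}$, so
\[s_j-1=(1-c_{j-1})(s_j-1)(1-c_{j-1})\in(1-c_{j-1})B_{j+1}(1-c_{j-1})\subseteq W_j.\]
We have $v_{j+1}^*u=w_j's_jv_j^*u$, and $w_j'$ is joined to $1$ through unitaries within $\omega(2\eta)$ of $1$. Together with \eqref{eq:estimate}, this shows that
\begin{equation}\label{eq:step}
v_{j+1}^*u\simeq y_jv_j^*u\ \text{ in }\U_{7\varepsilon}(a)\qquad\text{whenever }y_j\simeq s_j\text{ in }\U(W_j).
\end{equation}

\medskip\noindent\emph{Conclusion.}
In case (i), $W_j\ne0$ and $s_j$ is null-homotopic in $\U(A)$. Proposition~\ref{prop:hereditary} lets us take $y_j=1$ in \eqref{eq:step}. Thus $u=v_0^*u\simeq v_m^*u=1$ in $\U_{7\varepsilon}(a)$.

In case (ii), we may assume that $\theta<\varepsilon$. Lemma~\ref{lem:localize} lets us take $y_j\in\U_{\theta/m}(a)$. Multiply the $j$th path in \eqref{eq:step} on the left by $y_{m-1}\cdots y_{j+1}$ and concatenate. This gives $1\simeq(y_{m-1}\cdots y_0)u$ in $\U_{8\varepsilon}(a)$, with $y_{m-1}\cdots y_0\in\U_\theta(a)$. Apply this conclusion to $u^*$ and take adjoints.
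\end{proof}

The homotopy lemma lets us choose conjugating unitaries continuously, one skeleton at a time.

\begin{proposition}\label{prop:lifting}
For every $k\ge0$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $A$ be admissible, let $\dim X\le k$, and let $a,b:X\to A_\sa$ with $\|a\|\le1$. Suppose that, for every $x$, all gaps of $\sigma(a(x))$ are shorter than $\delta$ and $d_U(a(x),b(x))<\delta$. Then there is a null-homotopic map $u:X\to\U(A)$ with $\|uau^*-b\|<\varepsilon$.
\end{proposition}

\begin{proof}
For $k=0$, take $\delta=\varepsilon/2$. At each point choose a unitary that works within $\delta$. By Proposition~\ref{prop:hereditary}, we can move it into the identity component by multiplying on the right by an element of $\U(A_I)$, where $I$ has length $\delta$ and meets $\sigma(a(x))$. By Lemma~\ref{lem:window}, this adds at most $\delta$ to the error.

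Let $k\ge1$. Choose $\delta_1\le\varepsilon/2$ as in Proposition~\ref{prop:homotopy} for $\varepsilon/2$. Choose $\delta\le\delta_1/4$ as in the inductive hypothesis for $k-1$ and $\delta_1/4$. Triangulate $X$ so that $a$ and $b$ vary by less than $\delta$ on each simplex. We obtain a null-homotopic $u$ on the skeleton $X^{(k-1)}$ with $\|uau^*-b\|<\delta_1/4$ there.

For each $k$-simplex $\Delta$, fix a vertex $x_\Delta$ and put $a_\Delta=a(x_\Delta)$. The map $w=u(x_\Delta)^*u|_{\partial\Delta}$ takes values in $\U_{\delta_1}(a_\Delta)$ and is null-homotopic in $\U(A)$. By Proposition~\ref{prop:homotopy}(i), it extends to $w:\Delta\to\U_{\varepsilon/2}(a_\Delta)$. Extend $u$ over $\Delta$ as $u(x_\Delta)w$.

The extended map need not be null-homotopic, so we correct it. By homotopy extension, it is homotopic to a map $y$ equal to $1$ on $X^{(k-1)}$. Each $y|_\Delta$ defines an element of $\pi_k(\U(A))$. By Proposition~\ref{prop:hereditary}, we may assume that $y|_\Delta$ takes values in $\U(A_I)$, where $A_I$ is formed from $a_\Delta$ and an interval $I$ of length $\delta$ meeting $\sigma(a_\Delta)$. Then $uy^*$ is null-homotopic and equals $u$ on $X^{(k-1)}$. On $\Delta$, Lemma~\ref{lem:window} gives $\|[y,a_\Delta]\|\le\delta$, and therefore
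\[\|uy^*ayu^*-b\|<\delta+\delta+\varepsilon/2+\delta_1/4+\delta\le\varepsilon.\qedhere\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

For $n\ge1$, put $\varepsilon_n=2^{-n}$, and fix a decreasing sequence $\delta_n\le\varepsilon_n$ such that $\delta_n$ is as in Proposition~\ref{prop:homotopy} for $\varepsilon_n$. After rescaling, we may assume in each theorem that the self-adjoint elements involved are contractions.

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Fix $k\ge0$. Choose a decreasing sequence $\theta_n\le\delta_n$ such that $\theta_n$ is as in Proposition~\ref{prop:lifting} for $k$ and $\delta_n/4$. Let $\Part_0=\{\sigma(a)\}$. For $n\ge1$, let $\Part_n$ be the finite partition of $\sigma(a)$ obtained by cutting at all gaps of length at least $\theta_n$. These partitions refine one another, and every clopen subset of $\sigma(a)$ is a union of members of some $\Part_n$. Put $p_S=\chi_S(a)$ for $S\in\Part_n$.

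Let $\Flag_n$ be the unitary orbit of the tuple $(p_S)_{S\in\Part_n}$. Nearby tuples of projections summing to $1$ are conjugate by a unitary near $1$ which depends continuously on them. Hence $\Flag_n$ is closed, and there is a principal bundle
\[H_n\longrightarrow\U(A)\longrightarrow\Flag_n,\qquad H_n=\prod_{S\in\Part_n}\U(p_SAp_S).\]
The formula $b\mapsto(\chi_S(b))_S$ defines compatible maps $\Orb(a)\to\Flag_n$. The same perturbation fact shows that if $b\in\Orb(a)$ and $\chi_S(b)=p_S$ for all $S\in\Part_n$, then each $p_Sb$ lies in the closed unitary orbit of $p_Sa$ in $p_SAp_S$.

By Proposition~\ref{prop:hereditary}, the inclusion $H_n\to\U(A)$ is surjective on all homotopy groups, including $\pi_0$. So $\Flag_n$ is path-connected, and for $k\ge1$ the boundary map identifies $\pi_k(\Flag_n)$ with the kernel of the sum map
\[\pi_{k-1}(H_n)=\bigoplus_{S\in\Part_n}K_k(A)\longrightarrow K_k(A).\]
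The inclusion $H_{n+1}\to H_n$ adds the coordinates lying in a common member of $\Part_n$. Thus $\varprojlim\pi_k(\Flag_n)=M_0(\sigma(a),K_k(A))$, and we have a homomorphism
\[\Phi:\pi_k(\Orb(a),a)\longrightarrow M_0(\sigma(a),K_k(A)).\]

\medskip\noindent\emph{Path-connectedness and injectivity of $\Phi$.}
Let $k\ge0$, and let $f:S^k\to\Orb(a)$ be a map whose image in every $\Flag_n$ is homotopic to a constant. For $k=0$ this condition is automatic. We show that $f$ is homotopic in $\Orb(a)$ to the constant map $a$.

For $n\ge1$, the map $S^k\to\Flag_n$ lifts to $\U(A)$. Conjugate $f$ back by this lift, and apply Proposition~\ref{prop:lifting} in each corner $p_SAp_S$. We obtain $u_n':S^k\to\U(A)$ with
\[u_n'p_Su_n'^*=\chi_S(f)\quad(S\in\Part_n)\qquad\text{and}\qquad\|u_n'au_n'^*-f\|<\delta_n/4.\]
Starting from $u_0=1$, we construct maps $u_n:S^k\to\U(A)$ such that, for $n\ge1$,
\begin{equation}\label{eq:induction}
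u_np_Su_n^*=\chi_S(f)\quad(S\in\Part_n)\qquad\text{and}\qquad\|u_nau_n^*-f\|<\delta_n/2,
\end{equation}
and such that $u_n^*u_{n+1}$ is null-homotopic in $H_n$ for every $n\ge0$.

Given $u_n$, the map $u_n^*u_{n+1}'$ takes values in $H_n$. For each $S\in\Part_n$, choose an interval $I_S$ of length at most $\delta_{n+1}/4$ such that $I_S\cap\sigma(a)$ is a nonempty subset of a single member of $\Part_{n+1}$ contained in $S$. By Proposition~\ref{prop:hereditary}, there is $y:S^k\to\prod_S\U(A_{I_S})$ such that $u_n^*u_{n+1}'y$ is null-homotopic in $H_n$. The map $y$ takes values in $H_{n+1}$, and Lemma~\ref{lem:window}, applied in each corner, gives $\|[y,a]\|\le\delta_{n+1}/4$. So $u_{n+1}=u_{n+1}'y$ has the required properties.

For $n\ge1$, \eqref{eq:induction} shows that $u_n^*u_{n+1}$ takes values in $\U_{\delta_n}(a)$. Every $S\in\Part_n$ has all its gaps shorter than $\delta_n$. Proposition~\ref{prop:homotopy}(i), applied in each corner, therefore gives a null-homotopy of $u_n^*u_{n+1}$ in $\U_{\varepsilon_n}(a)$. We use these homotopies to interpolate the sequence $(u_n)$ by a path $(u_t)_{t\ge0}$ with
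\begin{equation}\label{eq:control}
\|u_tau_t^*-f\|<\varepsilon_n+\delta_n\qquad\text{for }t\ge n\ge1.
\end{equation}
Then $t\mapsto u_tau_t^*$, completed by $f$ at $t=\infty$, is the desired homotopy.

\medskip\noindent\emph{Surjectivity of $\Phi$.}
Let $k\ge1$ and $\mu\in M_0(\sigma(a),K_k(A))$. Put $y_0=1$. For $n\ge1$, Proposition~\ref{prop:hereditary} and Lemma~\ref{lem:window} give a based map
\[y_n:S^{k-1}\longrightarrow H_n\cap\U_{\delta_n/2}(a)\]
representing $(\mu(S))_{S\in\Part_n}$. Since $\mu$ is additive and has total mass zero, $y_n^*y_{n+1}$ is null-homotopic in $H_n$ for every $n\ge0$. It therefore extends to a map $w_n$ from the disk $D^k$ to $H_n$. For $n\ge1$, Proposition~\ref{prop:homotopy}(i), applied in each corner, lets us choose $w_n$ with values in $\U_{\varepsilon_n}(a)$.

Put $v_n=w_0w_1\cdots w_{n-1}$. Then $v_n=y_n$ on $S^{k-1}$, and $\|v_{n+1}av_{n+1}^*-v_nav_n^*\|\le\varepsilon_n$ for $n\ge1$. So $v_nav_n^*$ converges uniformly to a map $f:D^k\to\Orb(a)$, and $f=a$ on $S^{k-1}$. For $S\in\Part_n$ and $j\ge n$, the map $w_j$ commutes with $p_S$, which gives $\chi_S(f)=v_np_Sv_n^*$. Thus $v_n$ lifts the image of $f$ in $\Flag_n$, and the boundary of this class is $[y_n]=(\mu(S))_S$. Hence $\Phi([f])=\mu$.
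\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
For (i) we use Michael's selection theorem \cite[Theorem~1.2]{Michael}. It states that a selection over a closed subset of $X$ extends to $X$, provided that the set-valued map is lower semicontinuous, that its values are nonempty closed subsets of a complete metric space, and that the following hold for every $k<\dim X$:
\begin{enumerate}[label=(\alph*)]
\item every map from $S^k$ into a value is homotopic to a constant in that value;
\item for each $\varepsilon>0$ there is $\delta>0$ such that every such map with image of diameter less than $\delta$ has such a homotopy with image of diameter less than $\varepsilon$.
\end{enumerate}
The Hausdorff distance between $\Orb(a)$ and $\Orb(b)$ equals $d_U(a,b)$, so $x\mapsto\Orb_x$ is lower semicontinuous. Condition (a) holds by Theorem~\ref{thm:I}. For (b), let $f:S^k\to\Orb_x$ have image of diameter less than $\delta_n/2$, and let $a$ be one of its values. All the partitions of $\sigma(a)$ in the preceding proof are trivial, so we may begin the construction at stage $n$ with $u_n=1$. By \eqref{eq:control}, the resulting homotopy stays within $3\varepsilon_n$ of $a$. As $\delta_n$ does not depend on $x$, this proves (b).

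For (ii), let $k=\dim X$ and $\varepsilon>0$, and take $\delta\le\varepsilon$ as in Proposition~\ref{prop:lifting}. Choose a finite cover of $X$ by nonempty open sets $V_i$, of multiplicity at most $k+1$, on each of which $a$ and $b$ vary by less than $\delta/5$. Let $P$ be its nerve, and let $g:X\to P$ be the map given by a subordinate partition of unity. Pick $x_i\in V_i$, and let $a',b':P\to A_\sa$ be the affine extensions of the vertex values $a(x_i)$ and $b(x_i)$.

On each simplex, $a'$ and $b'$ lie within $2\delta/5$ of their values at any vertex. Hence they satisfy the hypotheses of Proposition~\ref{prop:lifting}, which gives a map $u:P\to\U(A)$. Since $a'\circ g$ and $b'\circ g$ are within $\delta/5$ of $a$ and $b$, the unitary $u\circ g$ conjugates $a$ to within $2\varepsilon$ of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
Choose unitaries $u_n'$ with $\|u_n'au_n'^*-b\|<\delta_n/4$. We construct unitaries $u_n=u_n'y_n$ with $y_n\in\U_{\delta_n/4}(a)$, so that $\|u_nau_n^*-b\|<\delta_n/2$. Lemma~\ref{lem:localize} with $I=\R$ gives $y_1$ such that $u_1$ is joined to $1$ in $\U(A)$. Given $u_n$, we have $u_n^*u_{n+1}'\in\U_{\delta_n}(a)$. Proposition~\ref{prop:homotopy}(ii) gives $y_{n+1}$ such that $u_n^*u_{n+1}$ is joined to $1$ in $\U_{\varepsilon_n}(a)$. Interpolating along these paths produces $(u_t)_{t\ge0}$ with $u_0=1$ and $\|u_tau_t^*-b\|<\varepsilon_n+\delta_n$ for $t\ge n\ge1$.
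\end{proof}

We finish by returning to Cuntz classes and spectral measures. The first corollary contains the finite case of \cite[Theorem~I]{OT}; in the purely infinite case of that theorem the classes are convex.

\begin{corollary}\label{cor:cuntz}
If $A$ is unital with stable rank one and $a\in A_+$, then $\{b\in A_+:b\sim a\}$ is path-connected.
\end{corollary}

\begin{proof}
If $b\sim a$, then $\overline{aA}\cong\overline{bA}$ as Hilbert modules \cite[Theorem~3]{CEI}. The image $x$ of $a^{1/2}$ satisfies $x^*x=a$ and $\Her(xx^*)=\Her(b)$. Lemma~\ref{lem:polar}(ii) gives $xx^*\in\Orb(a)$. Theorem~\ref{thm:III} joins $a$ to $xx^*$ inside $\Orb(a)$, all of whose elements are Cuntz equivalent to $a$. The segment from $xx^*$ to $b$ consists of strictly positive elements of $\Her(b)$.
\end{proof}

Now let $A$ be unital, simple, separable, and pure, and suppose that its space $\QT(A)$ of normalized $2$-quasitraces is nonempty. Write $\mu_{\tau,b}$ for the spectral measure of $b$ with respect to $\tau$. Let $\mathcal M$ be the set of continuous affine maps from $\QT(A)$ to the faithful Borel probability measures on $[0,1]$, with the topology of uniform convergence in the L\'evy metric. The map
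\[\Sigma:\{b\in A_+:\sigma(b)=[0,1]\}\longrightarrow\mathcal M,\qquad\Sigma(b)(\tau)=\mu_{\tau,b},\]
is surjective by the Toms--Wan theorem, in the form given in \cite[Theorem~2.5]{OT}.

\begin{corollary}\label{cor:measures}
Let $X$ be a finite-dimensional compact metrizable space and let $h:X\to\mathcal M$ be continuous. Then every continuous lift of $h$ through $\Sigma$ over a closed, possibly empty, subset of $X$ extends to a continuous lift over $X$. Consequently, $\Sigma^{-1}(\mathcal S)\to\mathcal S$ is a weak homotopy equivalence for every $\mathcal S\subseteq\mathcal M$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:II}(i), it suffices to show that $\Sigma$ induces a homeomorphism from the space of closed orbits with spectrum $[0,1]$ onto $\mathcal M$. The algebra $A$ has strict comparison, and it has stable rank one by \cite[Theorem~1.4]{Lin25}. Let $d_W(a,b)$ be the infimum of those $r>0$ for which
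\[(a-t-r)_+\precsim(b-t)_+\qquad\text{and}\qquad(b-t-r)_+\precsim(a-t)_+\qquad\text{for all }t\ge0.\]
In stable rank one, $d_W\le d_U\le8d_W$ on positive contractions \cite{CE,RS}. The L\'evy distance between $\mu_{\tau,a}$ and $\mu_{\tau,b}$ is at most $d_W(a,b)$, so the induced map is well defined and continuous.

Conversely, fix $a$ and $0<\varepsilon<1$. By faithfulness and compactness, there is $0<\gamma<\varepsilon$ such that $\mu_{\tau,a}(I)>\gamma$ for every $\tau$ and every open interval $I\subseteq[0,1]$ of length $\varepsilon$. Suppose that $\Sigma(b)$ is within $\gamma$ of $\Sigma(a)$. For $t\ge0$ with $t+2\varepsilon<1$, we then have
\begin{align*}
\mu_{\tau,a}((t+2\varepsilon,1])&<\mu_{\tau,a}((t+\varepsilon,1])-\gamma\le\mu_{\tau,b}((t,1]),\\
\mu_{\tau,b}((t+2\varepsilon,1])&\le\mu_{\tau,a}((t+\varepsilon,1])+\gamma<\mu_{\tau,a}((t,1]).
\end{align*}
Strict comparison gives $d_W(a,b)\le2\varepsilon$, and so $d_U(a,b)\le16\varepsilon$. The induced map is therefore injective with continuous inverse. The final assertion follows by taking $X$ to be a disk and lifting relative to its boundary.
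\end{proof}

\end{document}
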